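\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Gg}{\mathscr G}
\newcommand{\Nn}{\mathscr N}
\newcommand{\K}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Faithful flatness for commutative Hopf algebroids]{Faithful flatness and the correspondence theorem for commutative Hopf algebroids}
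\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a flat commutative Hopf algebroid $\cH$ over a Noetherian ring $A$ is faithfully flat over a sub-Hopf algebroid $\cK$ if and only if $\cH/\cK$ is $A$-flat. This yields a correspondence between sub-Hopf algebroids and normal Hopf ideals whose only hypotheses are flatness conditions over $A$. Over an arbitrary base, faithful flatness still holds on every fibre. We show that it can fail globally, even for commutative group schemes over a base with one point.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivations and earlier work}
Over a field, a commutative Hopf algebra $\cH$ is faithfully flat over each of its Hopf subalgebras $\cK$, and $\cK\mapsto\cH\cK^+$ is a bijection onto the normal Hopf ideals \cite[Theorems 3.1 and 4.3]{Ta}. El Kaoutit, Ghobadi, Saracco and Vercruysse studied this correspondence for Hopf algebroids $(A,\cH)$. Their main theorem in the commutative case \cite[Theorem B]{EGSV} assumes that $\cH$ is pure as a module over $\cK$. In \cite[\S3.3]{EGSV} they ask when $\cH$ is pure, or faithfully flat, over its sub-Hopf algebroids.

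Saracco \cite{Sa} later replaced the hypotheses of the general, noncommutative, correspondence by an equalizer and a coequalizer condition, together with some auxiliary ones. These conditions still have to be verified for a given $\cK$, and they do not address flatness. Faithful flatness criteria are known in two special cases. For flat affine \emph{group} schemes they are due to Duong and Hai \cite{DH} over Dedekind rings, and to Hai, Nguyen and dos Santos \cite[\S7]{HND} over Noetherian rings. For \emph{transitive} groupoids, see \cite[\S5]{AA}.

An obvious necessary condition for purity over $\cK$ is that $\cH/\cK$ be flat over $A$. The best possible extension of Takeuchi's theorem would say that this condition is sufficient. We prove this for all flat affine groupoids over a Noetherian base, and we disprove it over a general base.

\subsection*{Description of the main results}
Let $(A,\cH)$ be a flat commutative Hopf algebroid. Sub-Hopf algebroids always have the same base $A$.

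\begin{alphthm}[Proposition \ref{prop:fibres} and Theorem \ref{thm:flat}]\label{thmA}
Let $\cK$ be a sub-Hopf algebroid of $\cH$. If $\cH/\cK$ is $A$-flat, then $\kappa\ot_A\cH$ is faithfully flat over $\kappa\ot_A\cK$ for every residue field $\kappa$ of $A$. If $A$ is Noetherian, or if $\cK$ and $\cH$ are finitely presented $A$-algebras, then
\[
\cH\text{ is faithfully flat over }\cK\iff\cH\text{ is pure over }\cK\iff\cH/\cK\text{ is $A$-flat}.
\]
\end{alphthm}

Write $\cH^I$ for the subring of coinvariants of a normal Hopf ideal $I$.

\begin{alphthm}[Theorem \ref{thm:corr}]\label{thmB}
If $A$ is Noetherian, there is an inclusion-preserving bijection
\[
\left\{\begin{array}{c}\text{normal Hopf ideals $I$ such that}\\ \text{$\cH/I$ and $\cH/\cH^I$ are $A$-flat}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{sub-Hopf algebroids $\cK$ such}\\ \text{that $\cH/\cK$ is $A$-flat}\end{array}\right\}
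\]
given by $I\mapsto\cH^I$ and $\cK\mapsto\cH\cK^+$. Moreover, $\Spec\cH^I$ is the fpqc quotient of $\Spec\cH$ by $\Spec\cH/I$.
\end{alphthm}

Compared with \cite[Theorem B]{EGSV}, purity over $\cK$ is no longer a hypothesis, and faithful flatness is part of the conclusion. The left-hand side also contains a correction. As stated in the arXiv version of \cite{EGSV}, that theorem does not require $\cH/I$ to be flat, and then $I\mapsto\cH^I$ need not be injective (Example \ref{ex:klein}). For this reason our proofs do not use the correspondence theorems of \cite{EGSV}.

\begin{alphcor}[Corollary \ref{cor:dedekind}]\label{corC}
If $A$ is a Dedekind domain, the condition on $\cH/\cH^I$ is automatic. Hence every flat closed normal subgroupoid has an affine quotient.
\end{alphcor}

This fails over a regular base of dimension two (Example \ref{ex:plane}). Our last result shows that the finiteness hypotheses in Theorems \ref{thmA} and \ref{thmB} cannot be removed, even for group schemes.

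\begin{alphthm}[Theorem \ref{thm:counter}]\label{thmD}
For every field $\K$ there are a local $\K$-algebra $A$ with nil maximal ideal and a flat, commutative and cocommutative Hopf $A$-algebra $\cH$ containing $\cK=A[g,g^{-1}]$ as a Hopf subalgebra, with $g$ group-like, such that
\[
\cH/\cK\text{ is $A$-flat},\qquad\cK\neq\cH,\qquad\cH\cK^+=\cH^+.
\]
The ring $\cH$ is neither pure nor flat over $\cK$.
\end{alphthm}

Thus $\Spec\cH\to\mathbb G_m$ has trivial kernel and is schematically dominant after every base change on $A$, but it is not an isomorphism. We know of no earlier example of this kind.

\section{Preliminaries, notation and first results}\label{sec:prelim}

All rings are commutative and unital.

\subsection{Purity and flatness}
A linear map is \emph{pure} if it is injective after tensoring with any module. A submodule of a flat module is pure if and only if the quotient is flat, and in that case the submodule is flat. A ring map is faithfully flat if and only if it is flat and pure. We shall use three further results.
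\begin{itemize}
\item[(F1)] (Olivier; see \cite[Tag 08XD]{St}.) If $B\to C$ is a pure ring map and $M$ is a $B$-module such that $C\ot_BM$ is $C$-flat, then $M$ is $B$-flat.
\item[(F2)] Let $B\to C$ be a map of flat $A$-algebras such that $\kappa\ot_AB\to\kappa\ot_AC$ is faithfully flat for every residue field $\kappa$ of $A$. Then $B\to C$ is faithfully flat if $A$ is Noetherian \cite[Theorem 3.2 and Corollary 3.3]{HND}, or if $B$ and $C$ are finitely presented over $A$ \cite[11.3.10]{EGA}.
\item[(F3)] (Takeuchi \cite[Theorem 4.3]{Ta}.) Every normal Hopf ideal of a commutative Hopf algebra $\cH$ over a field is of the form $\cH\cK^+$ for a Hopf subalgebra $\cK$.
\end{itemize}

\subsection{Hopf algebroids and comodules}
We follow the conventions of \cite[\S3.2]{EGSV}. A Hopf algebroid $(A,\cH)$ has structure maps $s,t,\Delta,\varepsilon,\cS$. In $M\ot_A\cH$ the ring $A$ acts on $\cH$ through $s$, and in $\cH\ot_AM$ it acts through $t$. The Hopf algebroid is \emph{flat} if $s$ is flat, and then $s$ and $t$ are faithfully flat. From now on $(A,\cH)$ is flat.

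A \emph{sub-Hopf algebroid} is a Hopf algebroid $(A,\cK)$ with an injective morphism $\cK\to\cH$ over $A$. We put $\cK^+=\cK\cap\ker\varepsilon$. Because of the antipode, $\cH/\cK$ is flat through $s$ if and only if it is flat through $t$.

Comodules are right comodules. The coaction $\delta(m)=\sum m_0\ot m_1$ of a comodule $M$ satisfies $\delta(am)=\delta(m)t(a)$, and it induces an $\cH$-linear isomorphism
\begin{equation}\label{eq:beta}
\beta_M\colon\cH\ot_AM\to M\ot_A\cH,\qquad h\ot m\mapsto\sum m_0\ot m_1h,
\end{equation}
with inverse $m\ot h\mapsto\sum\cS(m_1)h\ot m_0$. An ideal $\mf a\subseteq A$ is \emph{invariant} if it is a subcomodule, that is, if $t(\mf a)\subseteq s(\mf a)\cH$.

\begin{lemma}\label{lem:core}
For every ideal $\mf b\subseteq A$, the set $\{a\in A\mid s(a)\in t(\mf b)\cH\}$ is an invariant ideal contained in $\mf b$.
\end{lemma}

\begin{proof}
By the antipode, this set is the kernel of the colinear map $A\to A/\mf b\ot_A\cH$, $a\mapsto1\ot t(a)$. It is a subcomodule because $\cH$ is flat. Applying $\varepsilon$ shows that it lies in $\mf b$.
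\end{proof}

\subsection{Normal Hopf ideals and their coinvariants}
Let $\Gg=\Spec\cH$. We view elements of $\cH$ as functions on the points of $\Gg$ with values in arbitrary rings, and we write composition so that $h(xy)=\sum h_1(x)h_2(y)$.

A Hopf ideal $I$ is \emph{normal} if the points of $\Nn=\Spec\cH/I$ are loops and are stable under conjugation by points of $\Gg$. This agrees with the definition in \cite[\S3.2]{EGSV}, as is shown there. Then $\cH/I$ is a Hopf $A$-algebra, and we define $\cH^I$ as the kernel of
\begin{equation}\label{eq:partial}
\partial\colon\cH\to\cH/I\ot_A\cH,\qquad h\mapsto\sum\overline{h_1}\ot h_2-1\ot h.
\end{equation}
So $h\in\cH^I$ means that $h(nx)=h(x)$ for all composable points $n$ of $\Nn$ and $x$ of $\Gg$. Since $xn=(xnx^{-1})x$, this is equivalent to $h(xn)=h(x)$ for all composable $x$ and $n$. It follows that $\cH^I$ is a subring which contains $s(A)$ and $t(A)$ and is stable under $\cS$, and that $\partial$ is $\cH^I$-linear. Taking $x$ to be an identity gives $(\cH^I)^+\subseteq I$.

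The next two lemmas are variants of results in \cite[\S\S2.2, 3.3]{EGSV}.

\begin{lemma}\label{lem:sub}
If $I$ is a normal Hopf ideal and $\cH/\cH^I$ is $A$-flat, then $\cH^I$ is a sub-Hopf algebroid.
\end{lemma}

\begin{proof}
Put $\cK=\cH^I$. It is flat and pure in $\cH$ over $A$, so its tensor powers embed in those of $\cH$. It is therefore enough to show that $\Delta(h)\in\cK\ot_A\cK$ for $h\in\cK$.

As $\cH$ is flat, $\cK\ot_A\cH=\ker(\partial\ot_A\cH)$. This kernel contains $\Delta(h)$, because $h(nxy)=h(xy)$. In the same way, $h(xyn)=h(xy)$ gives $\Delta(h)\in\cH\ot_A\cK$. So the image of $\Delta(h)$ in $\cK\ot_A\cH/\cK$ vanishes in $\cH\ot_A\cH/\cK$. It is zero by flatness of $\cH/\cK$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $\cK$ is a sub-Hopf algebroid, then $I=\cH\cK^+$ is a normal Hopf ideal and
\[
\xi\colon\cH\ot_\cK\cH\to\cH/I\ot_A\cH,\qquad h\ot h'\mapsto\sum\overline{h_1}\ot h_2h',
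\]
is bijective. If $\cH$ is pure over $\cK$, then $\cH^I=\cK$. If $\cH$ is flat over $\cK$, then $\cH/I$ is $A$-flat.
\end{lemma}

\begin{proof}
The ring $\cH/I=A\ot_\cK\cH$ represents the arrows of $\Gg$ that map to identities of $\Spec\cK$. These form a normal subgroupoid $\Nn$. The map $\xi$ corresponds to the isomorphism $(n,x)\mapsto(nx,x)$ from $\Nn\times_{\Spec A}\Gg$ to $\Gg\times_{\Spec\cK}\Gg$.

It follows that $h\in\cH^I$ if and only if $h\ot1=1\ot h$ in $\cH\ot_\cK\cH$. In that case the class of $h$ lies in the kernel of $\cH/\cK\to\cH/\cK\ot_\cK\cH$, which is zero under purity. The last claim follows by base change along $\varepsilon\colon\cK\to A$.
\end{proof}

\section{Faithful flatness over sub-Hopf algebroids}\label{sec:flat}

\subsection{Hopf algebroids without invariant ideals}
Our strategy is to prove that all Hopf modules over a simple comodule algebra are flat. For Hopf algebras over a field this idea goes back to Masuoka and Wigner \cite{MW}; see also \cite{CS} for related questions in tensor categories. Comodules over a Hopf algebroid need not be unions of finitely generated ones, so we give an argument that uses no finiteness.

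\begin{theorem}\label{thm:simple}
Let $(B,\Gamma)$ be a flat Hopf algebroid such that $B\neq0$ and the only invariant ideals are $0$ and $B$. Then every $\Gamma$-comodule is flat over $B$.
\end{theorem}

\begin{proof}
Choose a minimal prime $\mf p$ of $B$, with residue field $\kappa$. Put $C=\kappa\ot_B\Gamma$. It is a $B$-algebra through $t$ and a comodule algebra through $\Delta$. For a comodule $M$, base change of \eqref{eq:beta} along $\Gamma\to C$ gives
\begin{equation}\label{eq:free}
C\ot_BM\;\cong\;(M\ot_B\kappa)\ot_B\Gamma\;=\;(M\ot_B\kappa)\ot_\kappa C.
\end{equation}
This is a free $C$-module. By (F1), it suffices to prove that $B\to C$ is pure.

We first show that $M\to C\ot_BM$ is injective for every comodule $M$. Let $m$ be in the kernel. By \eqref{eq:free} and flatness of $\Gamma$, we can write $\delta(m)=\sum_{i=1}^nm_i\ot\gamma_i$, where each $m_i$ maps to zero in $M\ot_B\kappa$. The images of the $m_i$ in $M_{\mf p}$ then lie in $JM_{\mf p}$ for some finitely generated ideal $J\subseteq\mf pB_{\mf p}$. Since $\mf p$ is minimal, $J$ is nilpotent, so it is killed by a non-zero element of $B_{\mf p}$. Clearing denominators, we find $0\neq b\in B$ with $bm_i=0$ for all $i$. Hence
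\[
\beta_M\big(s(b)\ot m\big)=\sum bm_i\ot\gamma_i=0,
\]
and $s(b)\ot m=0$ in $\Gamma\ot_BM$. As $t$ is flat, this means that $s(b)\in t(\Ann m)\Gamma$. By Lemma \ref{lem:core}, $\Ann m$ contains a non-zero invariant ideal. That ideal is $B$, so $m=0$.

Now let $V$ be any $B$-module, and take $M=V\ot_B\Gamma$. We have shown that
\[
V\ot_B\Gamma\to V\ot_B(\Gamma\ot_BC)
\]
is injective. The map $\beta_C\colon\Gamma\ot_BC\to C\ot_B\Gamma$ is an isomorphism of $\Gamma$-algebras. It identifies the displayed map with the one obtained from $V\to V\ot_BC$ by applying $-\ot_B\Gamma$. Since $\Gamma$ is faithfully flat, $V\to V\ot_BC$ is injective.
\end{proof}

\subsection{The fibres and the flatness theorem}

\begin{proposition}\label{prop:fibres}
Let $\cK$ be a sub-Hopf algebroid such that $\cH/\cK$ is $A$-flat, and let $A\to\kappa$ be a map to a field. Then $\kappa\ot_A\cH$ is faithfully flat over $\kappa\ot_A\cK$.
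\end{proposition}

\begin{proof}
Put $B=\kappa\ot_A\cK$, a subring of $C=\kappa\ot_A\cH$. Both are $\cH$-comodule algebras, with $A$ acting through $t$ and coaction $\delta=\kappa\ot\Delta$. Consider the translation Hopf algebroid $(B,\Gamma)$ of \cite[\S3.2]{EGSV}. Here $\Gamma=B\ot_A\cH$, the source is $b\mapsto b\ot1$ and the target is $\delta$. It is flat. Its comodules are the $B$-modules with an $\cH$-coaction satisfying $\delta(bm)=\delta(b)\delta(m)$. In particular, $C$ and $C/B$ are $\Gamma$-comodules.

Let $J\neq B$ be an invariant ideal, so that $\delta(J)$ vanishes in $B/J\ot_A\cH$. The coaction of $B$ takes values in $B\ot_A\cK$, and $B/J\ot_A\cK\to B/J\ot_A\cH$ is injective because $\cH/\cK$ is flat. Therefore $\delta(J)\subseteq J\ot_A\cK$.

Let $e=\kappa\ot\varepsilon\colon B\to\kappa$. The $B$-linear map $B\ot_A\cK\to B$, $b\ot k\mapsto b\,(1\ot\cS(k))$, sends $\delta(x)$ to $e(x)1$ for all $x\in B$. Thus $e(J)1\subseteq J$, which forces $e(J)=0$. For $x\in J$ we obtain $x=(e\ot\cK)\delta(x)=0$. So $J=0$.

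By Theorem \ref{thm:simple}, both $C$ and $C/B$ are flat over $B$. Hence $B\to C$ is flat and pure.
\end{proof}

\begin{theorem}\label{thm:flat}
For a sub-Hopf algebroid $\cK$, consider the following conditions.
\begin{itemize}
\item[(a)] $\cH$ is faithfully flat over $\cK$.
\item[(b)] $\cH$ is pure over $\cK$.
\item[(c)] $\cH/\cK$ is $A$-flat.
\item[(d)] $\cK$ is $A$-flat, and every $\cH$-subcomodule of a $\cK$-comodule is a $\cK$-subcomodule.
\end{itemize}
Then \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}$\Leftrightarrow$\textup{(d)}. All four conditions are equivalent if $A$ is Noetherian, or if $\cK$ and $\cH$ are finitely presented $A$-algebras.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Applying (b) to the $\cK$-modules $V\ot_A\cK$ shows that $\cK\to\cH$ is pure over $A$, which is (c).

Assume (c), and let $M'$ be an $\cH$-subcomodule of a $\cK$-comodule $M$. The composite
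\[
M'\to M/M'\ot_A\cK\to M/M'\ot_A\cH
\]
is zero and its second map is injective. This gives (d).

Assume (d), and let $V$ be an $A$-module. The kernel $M'$ of $V\ot_A\cK\to V\ot_A\cH$ is an $\cH$-subcomodule, hence a $\cK$-subcomodule. Since $V\ot\varepsilon$ vanishes on $M'$, the counit axiom gives $M'=0$. This is (c).

Under either finiteness hypothesis, (c) implies (a) by Proposition \ref{prop:fibres} and (F2).
\end{proof}

\section{The correspondence over a Noetherian base}\label{sec:corr}

\subsection{The bijective correspondence}
To recover an ideal from its coinvariants, we reduce to the following statement about group schemes.

\begin{lemma}\label{lem:rigid}
Let $A$ be Noetherian, $\cL$ a flat Hopf $A$-algebra and $J$ a normal Hopf ideal of $\cL$. If $\cL/J$ is $A$-flat and $\cL^J=A$, then $J=0$.
\end{lemma}

\begin{proof}
Suppose that $J\neq0$. After localizing at an associated prime of the $A$-module $J$, we may assume that $A$ is local, with residue field $\kappa$, and that $\Hom_A(\kappa,J)\neq0$. Since $J$ is flat,
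\[
\Hom_A(\kappa,J)=\Hom_A(\kappa,A)\ot_AJ.
\]
So $\kappa\ot_AJ\neq0$, and $A$ has an ideal $\mf a\cong\kappa$.

The source and the target of $\partial\colon\cL\to\cL/J\ot_A\cL$ are flat. Therefore the kernel of $\mf a\ot_A\partial$ is $\mf a\cL\cap\cL^J=\mf a\cL\cap A=\mf a$. Consequently $\kappa\ot_AJ$ is a non-zero normal Hopf ideal of $\kappa\ot_A\cL$ whose only coinvariants are the scalars. This contradicts (F3), since a Hopf subalgebra $\cK$ consists of coinvariants for the ideal generated by $\cK^+$.
\end{proof}

\begin{theorem}\label{thm:corr}
Let $A$ be Noetherian. The maps $I\mapsto\cH^I$ and $\cK\mapsto\cH\cK^+$ are mutually inverse, inclusion-preserving bijections between the normal Hopf ideals $I$ with $\cH/I$ and $\cH/\cH^I$ flat over $A$, and the sub-Hopf algebroids $\cK$ with $\cH/\cK$ flat over $A$. For such an $I$, the scheme $\Spec\cH^I$ is the fpqc quotient $\Gg/\Nn$.
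\end{theorem}

\begin{proof}
Both maps preserve inclusions. If $\cH/\cK$ is flat, then $\cH$ is faithfully flat over $\cK$ by Theorem \ref{thm:flat}. By Lemma \ref{lem:kernel}, $I=\cH\cK^+$ is a normal Hopf ideal with $\cH/I$ flat and $\cH^I=\cK$. The bijectivity of $\xi$ then says that $\Gg\to\Spec\cK$ is an fpqc torsor under $\Nn$.

Conversely, let $I$ be a normal Hopf ideal with $\cH/I$ and $\cH/\cH^I$ flat. By Lemma \ref{lem:sub} and Theorem \ref{thm:flat}, $\cK=\cH^I$ is a sub-Hopf algebroid over which $\cH$ is faithfully flat. Thus $\cL=\cH/\cH\cK^+$ is a flat Hopf $A$-algebra. Its normal Hopf ideal $J=I/\cH\cK^+$ has flat quotient $\cL/J=\cH/I$. By Lemma \ref{lem:rigid}, the equality $I=\cH\cK^+$ will follow from $\cL^J=A$.

Let $f\in\cL^J$, and put $F=\xi^{-1}(f\ot1)\in\cH\ot_\cK\cH$. As a function on $\Gg\times_{\Spec\cK}\Gg$, it is $F(x,y)=f(xy^{-1})$. Hence $F(nx,y)=F(x,y)$ for all points $n$ of $\Nn=\Spec\cH/I$. In other words, $F$ lies in the kernel of $\partial\ot_\cK\cH$. Since $\cH$ is flat over $\cK=\ker\partial$, we get $F=1\ot h$ for some $h\in\cH$. Applying $\xi$ gives $f\ot1=1\ot h$ in $\cL\ot_A\cH$, and so $f=\varepsilon(h)\in A$.
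\end{proof}

\begin{corollary}\label{cor:dedekind}
If $A$ is a Dedekind domain, then $I\mapsto\cH^I$ is a bijection from the normal Hopf ideals with $\cH/I$ flat onto the sub-Hopf algebroids with $\cH/\cK$ flat. For every such $I$, the fpqc quotient $\Gg/\Nn$ is affine.
\end{corollary}

\begin{proof}
The map \eqref{eq:partial} embeds $\cH/\cH^I$ in $\cH/I\ot_A\cH$, which is flat over $A$ through $t$. Over a Dedekind domain, submodules of flat modules are flat. Now apply Theorem \ref{thm:corr}.
\end{proof}

For group schemes of finite type, the affineness of this quotient goes back to Anantharaman \cite{An}.

\subsection{Examples}
None of the three flatness conditions in Theorem \ref{thm:corr} is automatic. For $\cH/\cK$ there is the familiar example $A[zx]\subset A[x]$, with $A=\K[z]$ and $x$ primitive. The next examples deal with the two conditions on $I$.

\begin{example}\label{ex:klein}
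Let $\operatorname{char}\K\neq2$ and $A=\K[x,y]/(x,y)^2$. Let $\cH$ be the Hopf algebra of $A$-valued functions on the Klein four-group $\{0,p,q,p+q\}$. Put
\[
I_0=0,\qquad I_p=(x),\qquad I_q=(y),\qquad I_{p+q}=(x+y).
\]
We have $I_{u+v}\subseteq I_u+I_v$ for all $u,v$. Therefore $I=\{f\mid f(u)\in I_u\text{ for all }u\}$ is a Hopf ideal, and it is normal because the group is abelian.

A function $f$ lies in $\cH^I$ if and only if $f(u)-f(v)\in I_{u-v}$ for all $u,v$. Suppose this holds and $f(0)=0$. Then $f(p)=\lambda x$ and $f(q)=\mu y$ with $\lambda,\mu\in\K$, and $f(p+q)=\lambda x+\mu y$. The condition $f(p+q)\in(x+y)$ gives $\lambda=\mu$, while $f(p)-f(q)\in(x+y)$ gives $\lambda=-\mu$. So $f=0$.

Thus $I\neq0$ has the same coinvariants as the zero ideal, namely $A$, and $\cH$ is free over $A$. Purity over $\cH^I$ is therefore not enough to recover $I$.
\end{example}

\begin{example}\label{ex:plane}
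Let $R=\K[u,v]$ and $X=\Spec R$. The projection $\mathrm{SL}_2\to X$ onto the first column is a $\mathbb G_a$-torsor over $X\setminus\{0\}$. Define a groupoid on $X\sqcup X$ as follows. The arrows within each copy are the loops $\mathbb G_a\times X$. The arrows from the first copy to the second are the points of $\mathrm{SL}_2$, and those in the other direction are their formal inverses. Composition is given by the torsor structure. Thus
\[
A=R\times R,\qquad\cH=R[c]\times R[c]\times\K[\mathrm{SL}_2]\times\K[\mathrm{SL}_2],
\]
and $\cH$ is flat.

The ideal $I$ of the subgroupoid of all loops is normal, and $\cH/I=A[c]$ is flat. Since every regular function on $X\setminus\{0\}$ extends to $X$, we have $\cH^I=R^4$. But $u$ and $v$ generate the unit ideal of $\K[\mathrm{SL}_2]$, so $R\to\K[\mathrm{SL}_2]$ is not pure. Hence $\cH/\cH^I$ is not $A$-flat. The quotient $\Gg/\Nn$ contains $X\setminus\{0\}$ as a component and is not affine.
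\end{example}

\section{The case of an arbitrary base}\label{sec:counter}

Fix a field $\K$. To prove Theorem \ref{thmD}, we shall realize the inclusion $\mu_N\to\mathbb G_m$, for an infinitely large integer $N$, as a morphism of flat affine group schemes. An ultraproduct of the group algebras of $\mathbb Z/N$ is not a Hopf algebra, because ultraproducts do not commute with tensor products. We construct a base ring over which they \emph{almost} commute, in the sense of Faltings and Gabber--Ramero \cite{GR}.

\subsection{Scalar matrices of bounded rank}
The first step is to find a highly nilpotent scalar $a$ such that the matrices $a\cdot\mathrm{Id}_N$ factor through a rank that does not depend on $N$. The combinations $D_S$ in the proof below are \emph{designs} for the pigeonhole principle, a tool from proof complexity \cite{BCEIP,Bu}.

\begin{lemma}\label{lem:design}
Let $d\geq1$ and $r=d(d+1)/2$. There are a $\K$-algebra $P=\K\oplus P_+$, with $P_+$ a nilpotent ideal, and elements $a,u_{i\alpha},v_{i\alpha}\in P_+$, for $i\in\mathbb N$ and $1\leq\alpha\leq r$, such that $a^d\neq0$, $a^{d+1}=0$ and
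\begin{equation}\label{eq:uv}
\sum_{\alpha=1}^ru_{i\alpha}v_{j\alpha}=\delta_{ij}\,a\qquad(i,j\in\mathbb N).
\end{equation}
\end{lemma}

\begin{proof}
Put $r_m=m(m+1)/2$. For each $S\subset\mathbb N$ with $|S|\leq d$, we construct a formal $\K$-linear combination $D_S$ of injective maps $S\to\{1,\dots,r_{|S|}\}$. We require that $D_\emptyset$ be the empty map and that
\begin{equation}\label{eq:marginal}
D_S|_{S\setminus\{i\}}=D_{S\setminus\{i\}}\qquad(i\in S),
\end{equation}
where restriction is extended linearly.

We use induction on $m=|S|$. Choose a bijection $\zeta\colon S\to\{r_{m-1}+1,\dots,r_m\}$ and set
\[
D_S=\sum_{\emptyset\neq T\subseteq S}(-1)^{|T|+1}\,D_{S\setminus T}\sqcup\zeta|_T.
\]
Every map that occurs is injective, since those in $D_{S\setminus T}$ take values at most $r_{m-1}$. On restricting to $S\setminus\{i\}$, the terms indexed by $T$ and $T\cup\{i\}$ cancel whenever $i\notin T\neq\emptyset$, by the induction hypothesis. Only the term $T=\{i\}$ remains, which proves \eqref{eq:marginal}.

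Grade the polynomial ring $\K[a,u_{i\alpha},v_{i\alpha}]$ by $\deg a=2$ and $\deg u_{i\alpha}=\deg v_{i\alpha}=1$. Let $P$ be its quotient by the relations \eqref{eq:uv} and by all monomials of degree greater than $2d$. We only have to show that $a^d\neq0$ in $P$.

Call a monomial \emph{balanced of type $(S,f)$} if it has the form
\[
a^e\prod_{i\in S}\big(u_{i,f(i)}\,v_{i,f(i)}\big)^{e_i},\qquad f\colon S\to\{1,\dots,r\},\quad e\geq0,\quad e_i\geq1.
\]
Define a linear form $\lambda$ on the polynomials of degree $2d$ as follows. On a balanced monomial of type $(S,f)$, its value is the coefficient of $f$ in $D_S$. On all other monomials it is zero. Then $\lambda(a^d)=1$, and it remains to check that
\[
\sum_\alpha\lambda(w\,u_{i\alpha}v_{j\alpha})=\delta_{ij}\,\lambda(wa)
\]
for every monomial $w$ of degree $2d-2$.

Let $i\neq j$. If $wu_{i\alpha}v_{j\alpha}$ is balanced of type $(S,f)$, then $f(i)=f(j)=\alpha$, so $f$ does not occur in $D_S$. Both sides vanish.

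Let $i=j$. If $w$ is not balanced, then none of the monomials involved is balanced. Suppose that $w$ is balanced of type $(S,f)$. If $i\in S$, only $\alpha=f(i)$ contributes, and it contributes $\lambda(wa)$. If $i\notin S$, the identity is \eqref{eq:marginal} for $S\cup\{i\}$.
\end{proof}

\subsection{The base ring and its almost modules}
For $n\geq1$, let $P_n$ and $a_n\in P_n$ be given by Lemma \ref{lem:design} with $d=2^n-1$. Let $Q_n=\K[a_n]\subseteq P_n$. This ring is isomorphic to $\K[T]/(T^{2^n})$, so it is self-injective. We embed $Q_{n-1}$ in $Q_n$ by $a_{n-1}\mapsto a_n^2$, and we put
\[
R_1=P_1,\qquad R_n=R_{n-1}\ot_{Q_{n-1}}P_n.
\]
Each $R_n$ is the direct sum of $\K$ and a nilpotent ideal. The maps $Q_n\to R_n$ are injective. Indeed, if $Q_{n-1}\to R_{n-1}$ is injective, then it splits as a map of $Q_{n-1}$-modules, and so $P_n\to R_n$ is injective. In particular, $a_1=a_n^{2^{n-1}}\neq0$ in every $R_n$.

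Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. For a sequence $E=(E_N)_{N\geq1}$ of finite-dimensional vector spaces, define
\[
F(E)=\varinjlim_n\Big(\prod_NR_n\ot_\K E_N\Big)\Big/\mathcal U,\qquad A=F(\K).
\]
The ultrapower of $R_n$ is the direct sum of a field and a nilpotent ideal. Hence $A$ is local with nil maximal ideal, and $a_1\neq0$ in $A$. The construction $F$ is a functor from such sequences to $A$-modules. Multiplication gives natural maps
\[
\mu\colon F(E)\ot_AF(E')\to F(E\ot E'),
\]
which are associative, unital and symmetric.

We recall some basic notions from \cite[Chapter 2]{GR}. Let $O=\bigcup_n\K[z^{1/2^n}]$, and let $\mf m$ be the ideal generated by all the $z^{1/2^n}$. It is flat, and $\mf m\ot_O\mf m=\mf m$. We make $A$ an $O$-algebra by $z^{1/2^n}\mapsto a_n$. For an $A$-module $X$, set
\[
X_!=\mf m\ot_OX=\varinjlim\big(X\xrightarrow{a_2}X\xrightarrow{a_3}X\xrightarrow{a_4}\cdots\big).
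\]
This functor is exact, $(X\ot_AY)_!=X_!\ot_AY$, and $X_!=0$ if and only if $\mf mX=0$.

A linear map is an \emph{almost isomorphism} if $\mf m$ kills its kernel and cokernel, or equivalently if $(-)_!$ makes it bijective. The natural map $X_!\to X$ is an almost isomorphism, and $\Hom_A(X_!,-)$ turns almost isomorphisms into bijections. We call $X$ \emph{firm} if $X_!\to X$ is bijective. Every $X_!$ is firm, and firm modules are closed under extensions and under tensoring with arbitrary modules.

\begin{lemma}\label{lem:monoidal}
For all $E$ and $E'$, the module $F(E)_!$ is $A$-flat and $\mu$ is an almost isomorphism.
\end{lemma}

\begin{proof}
Fix $n$, and let $r$, $u_{i\alpha}$, $v_{i\alpha}$ be the data attached to $P_n$. Choose a basis $(e_i)$ of each $E_N$. The following formulas involve finite sums for each $N$, and they define $A$-linear maps:
\begin{align*}
\phi_{E'}&\colon F(E\ot E')\to F(E')^r,&\sum_je_j\ot x_j&\mapsto\Big(\sum_jv_{j\alpha}x_j\Big)_\alpha,\\
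\psi_{E'}&\colon F(E')^r\to F(E\ot E'),&(y_\alpha)_\alpha&\mapsto\sum_{i,\alpha}e_i\ot u_{i\alpha}y_\alpha.
\end{align*}
By \eqref{eq:uv}, $\psi_{E'}\phi_{E'}=a_n$. Taking $E'=\K$, we see that multiplication by $a_n$ on $F(E)$ factors through $A^r$. As this holds for every $n$, the module $F(E)_!$ is a direct limit of free modules.

We also have $\phi_{E'}\mu=\phi_\K\ot1$ and $\mu(\psi_\K\ot1)=\psi_{E'}$. So $\nu=(\psi_\K\ot1)\phi_{E'}$ satisfies $\mu\nu=a_n$ and $\nu\mu=a_n$. Hence every $a_n$ kills the kernel and the cokernel of $\mu$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $j\colon X\to X'$ be injective with firm cokernel, and let $p\colon Y\to Y'$ be an almost isomorphism. Given $f\colon X\to Y$ and $f'\colon X'\to Y'$ with $pf=f'j$, there is a unique $h\colon X'\to Y$ such that $hj=f$ and $ph=f'$.
\end{lemma}

\begin{proof}
Since the cokernel of $j$ is firm, $X'$ is the pushout of $X\leftarrow X_!\to X'_!$. The composite $X'_!\to X'\to Y'$ lifts uniquely through $p$. On $X_!$ this lift agrees with the map induced by $f$, because the two agree after composing with $p$. The universal property of the pushout gives existence and uniqueness of $h$.
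\end{proof}

\subsection{The Hopf algebra}

\begin{theorem}\label{thm:counter}
Over the ring $A$ above, there is a flat, commutative and cocommutative Hopf algebra $\cH$ containing $\cK=A[g,g^{-1}]$ such that $\cH/\cK$ is flat and non-zero, and $\cH\cK^+=\cH^+$. It is neither pure nor flat over $\cK$.
\end{theorem}

\begin{proof}
Let $E_N=\K[g]/(g^N-1)$, with $g$ group-like, and let $M=F(E)$. Then $M$ is an $A$-algebra, and $g\mapsto g$ defines an algebra map $\cK\to M$.

\emph{The module $\cH$.} For $i\in\mathbb Z$, the coefficient of $g^i$ in each $E_N$ defines a linear form $c_i\colon M\to A$. As $\mathcal U$ is non-principal, $c_i(g^j)=\delta_{ij}$ for all $i,j\in\mathbb Z$. So $\cK\to M$ is injective and splits on the span of any finitely many $g^i$. It is therefore pure over $A$, and so is $\cK_!\to M_!$. By Lemma \ref{lem:monoidal}, $C=(M/\cK)_!$ is flat.

Define $\cH$ as the pushout of the $A$-modules $\cK\leftarrow\cK_!\to M_!$. There is an exact sequence
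\[
0\to\cK\to\cH\to C\to0,
\]
so $\cH$ is flat. The natural map $\theta\colon\cH\to M$ is the identity on $\cK$ and induces $(M/\cK)_!\to M/\cK$ on the quotients. Hence it is an almost isomorphism.

\emph{The Hopf structure.} For $p\geq0$, consider the maps
\[
\cK^{\ot p}\xrightarrow{\ j_p\ }\cH^{\ot p}\xrightarrow{\ \theta_p\ }F(E^{\ot p}),
\]
where $\theta_p$ is $\theta^{\ot p}$ followed by the iterated $\mu$. By Lemma \ref{lem:monoidal}, $\theta_p$ is an almost isomorphism. The map $j_p$ is injective, and its cokernel has a finite filtration with quotients $\cK^{\ot i}\ot_AC\ot_A\cH^{\ot(p-1-i)}$. This cokernel is therefore firm.

Call two linear maps $f_\cK\colon\cK^{\ot p}\to\cK^{\ot q}$ and $f_E\colon E^{\ot p}\to E^{\ot q}$ \emph{compatible} if
\[
\theta_qj_qf_\cK=F(f_E)\theta_pj_p.
\]
By Lemma \ref{lem:lift}, a compatible pair determines a unique $f_\cH\colon\cH^{\ot p}\to\cH^{\ot q}$ such that
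\[
f_\cH j_p=j_qf_\cK\qquad\text{and}\qquad\theta_qf_\cH=F(f_E)\theta_p.
\]
By uniqueness, this assignment respects identities, composites, tensor products and permutations of the factors.

The units, multiplications, counits, comultiplications and antipodes of $\cK$ and of the $E_N$ form compatible pairs, as one checks on tensor products of powers of $g$. They induce five maps on $\cH$. Each axiom of a commutative and cocommutative Hopf algebra is an equality between composites of tensor products of structure maps and permutations. It holds for $\cK$ and for every $E_N$, and hence for $\cH$. By construction, $\cK$ is a Hopf subalgebra of $\cH$ and $\theta$ is a map of $\cK$-algebras. In particular, $\cH/\cK\cong(M/\cK)_!$ as $\cK$-modules.

\emph{The kernel is trivial.} We have $R_n\ot E_N=R_n+(g-1)(R_n\ot E_N)$ for all $n$ and $N$, so $M=A+(g-1)M$. Hence $g-1$ acts surjectively on $M/\cK$, and therefore on $\cH/\cK$. It follows that
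\[
\cH=\cK+(g-1)\cH=A+(g-1)\cH.
\]
Thus $\cH^+=(g-1)\cH=\cH\cK^+$.

\emph{The inclusion is proper.} Let $\sigma\in M$ be the class of $(1+g+\dots+g^{N-1})_N$. Then $c_i(a_1\sigma)=a_1\neq0$ for every $i\in\mathbb Z$, whereas an element of $\cK$ has only finitely many non-zero coefficients. So $a_1\sigma\notin\cK$. This shows that $\mf m(M/\cK)\neq0$, that is, $C\neq0$.

Finally, the coinvariants of $\cH\cK^+=\cH^+$ are all of $\cH$. By Lemma \ref{lem:kernel}, $\cH$ is not pure over $\cK$. The map $\Spec\cH\to\Spec\cK$ is surjective by Proposition \ref{prop:fibres}, so flatness would imply purity. Hence $\cH$ is not flat over $\cK$ either.
\end{proof}

The Hopf subalgebras $\cK$ and $\cH$ both have flat quotient and define the same normal Hopf ideal. So Theorem \ref{thm:corr} fails over $A$. Since $\cK$ is finitely presented, a finiteness hypothesis on $\cK$ alone is not enough in Theorem \ref{thm:flat}.

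\begin{remark}
Two questions about Theorem \ref{thm:flat} remain. We do not know whether (b) implies (a) over an arbitrary base. We also do not know whether (c) implies (a) over every reduced base, as our example relies on nilpotent elements.
\end{remark}

\end{document}
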